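\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of stripe formation for a local/nonlocal functional with Yukawa repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a functional in which the $1$-perimeter competes with a repulsion of Yukawa type. Daneri and Runa proved that, near the critical coupling, its minimizers are periodic stripes in every dimension. We give a short and self-contained proof of their theorem. It combines a one-dimensional comparison kernel, recently used by Reggiani for isotropic energies, with an elementary inequality for products. The resulting threshold is explicit and does not depend on the dimension.
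\end{abstract}

\section{Introduction}

Many materials develop a periodic microstructure with no external template. A frequent cause is the conflict between a short-range attraction, which reduces interfaces, and a repulsion of longer range, which mixes the phases. In suspensions of charged colloids the repulsion is electrostatic and screened by the solvent, and it is described by the Yukawa potential \cite{VO}.

To explain the lamellar phases of such systems, Daneri and Runa \cite{DR20} studied the following model. For $d\geq2$ let
\begin{equation}\label{eq:K}
K(\zeta):=\frac{e^{-|\zeta|_1}}{|\zeta|_1^{d-2}},\qquad |\zeta|_1:=\sum_{i=1}^d|\zeta_i|,
\end{equation}
as in \cite[(1.4)]{DR20}. For $J,L>0$ and a $[0,L)^d$-periodic set $E\subset\R^d$, let
\begin{equation}\label{eq:F}
\Fcal_{J,L}(E):=\frac1{L^d}\Big(J\,\per_1(E,[0,L)^d)-\int_{[0,L)^d}\int_{\R^d}|\chi_E(x+\zeta)-\chi_E(x)|K(\zeta)\dd\zeta\dd x\Big).
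\end{equation}
Here $\per_1(E,[0,L)^d)=\int_{\partial^*E\cap[0,L)^d}|\nu^E|_1\dd\mathcal H^{d-1}$, where $\partial^*E$ is the reduced boundary and $\nu^E$ the outer normal. The functional treats all coordinate directions alike, and the problem is to show that a minimizer selects one of them.

On the line there is no direction to select, and periodicity has been obtained for related models by convexity \cite{Mu} and by reflection positivity \cite{GLL}. In higher dimensions, exact stripes for power-law kernels were found by Giuliani and Seiringer \cite{GS} on the lattice, and by Daneri and Runa \cite{DR19} in the continuum, following work of Goldman and Runa \cite{GR}. The kernel \eqref{eq:K} is treated in \cite{DR20} by the method of \cite{DR19}. The energy is sliced and localized to cubes, a rigidity estimate is proved by compactness and completed by a stability estimate, and the torus is partitioned according to the local orientation of the set. Reflection positivity is then applied on the slices.

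Recently Reggiani \cite{Re} solved the isotropic problem, with the Euclidean perimeter and the Green function of $\lambda^2-\Delta$, in dimensions $2\le d\le7$. He compares the interaction with a compactly supported radial kernel, obtained by lifting a one-dimensional profile. His theorem does not cover \eqref{eq:F}, whose kernel is not radial and whose dimension is arbitrary.

To state the result, we say that $E$ is a \emph{periodic union of stripes of width and distance $h$} if, up to a null set,
\[
E=\Big\{x\in\R^d:\ x_i\in c+\bigcup_{n\in\Z}\big(2nh,(2n+1)h\big)\Big\}
\]
for some $i\in\{1,\dots,d\}$ and $c\in\R$. As in \cite{DR20}, the coupling is parametrized by
\[
J_M:=\int_{\{|\zeta_1|\le M\}}|\zeta_1|K(\zeta)\dd\zeta,
\]
which increases to the critical value $J_\infty:=\int_{\R^d}|\zeta_1|K(\zeta)\dd\zeta$ as $M\to+\infty$.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $M\geq6$. There exist $h^*>0$ and $e^*<0$, depending only on $d$ and $M$, such that for every $L>0$ and every $[0,L)^d$-periodic set $E$
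\[
\Fcal_{J_M,L}(E)\geq e^*,
\]
with equality if and only if $E$ is a periodic union of stripes of width and distance $h^*$.

In particular, $e^*$ is the optimal energy of stripes and $h^*$ is their unique optimal width. If $L=2kh^*$ with $k\in\N$, the minimizers of $\Fcal_{J_M,L}$ are exactly the periodic unions of stripes of width and distance $h^*$.
\end{theorem}

In \cite{DR20} the result is phrased for the rescaled functional $E\mapsto|e^*|^{-1}\Fcal_{J_M,ML}(ME)$, whose optimal width is $h^*_M=h^*/M$. Thus Theorem~\ref{thm:main} is \cite[Theorem 1.1]{DR20} with $M_0=6$, together with the uniqueness of the optimal width. The case $d=1$ is covered in Remark~\ref{rmk:d1}. The further statements of \cite{DR20}, on incommensurate periods and on a double Yukawa approximation, are not needed and are not discussed.

Our strategy is to write the excess energy as a sum of nonnegative terms, one group in physical space and one in Fourier space. This scheme, and the one-dimensional kernel $\rho$ of Section~\ref{sec:1d}, appear in \cite{Re}. The scheme is akin to the linear programming bounds of \cite{CE}, and the Fourier transform of the even extension of $\rho$ is, up to a factor, a known band-limited minorant of the Poisson kernel (see \cite{CCM}). The new step is the passage to $d$ dimensions. We do not lift $\rho$, but place one copy of it on each coordinate axis. The error so created is absorbed by the interaction between different directions, which is the Fourier counterpart of the cross term in \cite{GR,DR19}. This comes down to an inequality between numbers in $[0,1]$ (Lemma~\ref{lem:prod}), and it replaces all the steps of \cite{DR20} listed above.

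\subsection{Structure of the paper}
In Section~\ref{sec:prel} we express the functional in Fourier variables and reduce $K$ to exponential kernels. Section~\ref{sec:1d} contains a one-dimensional identity. In Section~\ref{sec:rig} we prove a sharp estimate for a single exponential kernel, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.

\section{Setting and preliminary results}\label{sec:prel}

\subsection{Notation and preliminary definitions}
Since $K$ is integrable, sets of infinite perimeter have energy $+\infty$. So let $E$ be $[0,L)^d$-periodic and of locally finite perimeter. Denoting by $e_1,\dots,e_d$ the canonical basis, we set
\[
P_i:=\frac1{L^d}\int_{\partial^*E\cap[0,L)^d}|\nu^E_i|\dd\mathcal H^{d-1},\qquad
P:=\sum_{i=1}^dP_i,\qquad
D(\zeta):=\frac1{L^d}\int_{[0,L)^d}|\chi_E(x+\zeta)-\chi_E(x)|\dd x.
\]
Then $\Fcal_{J,L}(E)=JP-\int_{\R^d}DK$. Since $L^dP_i$ is the total variation of $\partial_i\chi_E$ on the torus, we have
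\begin{equation}\label{eq:transl}
D(te_i)\le tP_i\qquad\text{for all }t\geq0.
\end{equation}
Indeed, $\|f(\cdot+te_i)-f\|_{L^1}\le t\|\partial_if\|_{L^1}$ for smooth periodic $f$, and mollification does not increase the total variation.

Let $u:=2\chi_E-1=\sum_\xi\hat u(\xi)e^{\mathrm i\xi\cdot x}$, where $\xi$ runs over $\frac{2\pi}L\Z^d$, and let $w(\xi):=|\hat u(\xi)|^2$. We have $u^2=1$ and $|\chi_E(x+\zeta)-\chi_E(x)|=\frac14|u(x+\zeta)-u(x)|^2$. Hence, by Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum_\xi w(\xi)=1,\qquad D(\zeta)=\frac12\sum_\xi w(\xi)\big(1-\cos(\xi\cdot\zeta)\big).
\end{equation}
In particular $D$ is continuous.

\subsection{Reduction to exponential kernels}
Consider the probability densities $G_\lambda(\zeta):=(\lambda/2)^de^{-\lambda|\zeta|_1}$. There is a finite positive measure $m$ on $[1,+\infty)$ such that
\begin{equation}\label{eq:mix}
K=\int G_\lambda\dd m(\lambda).
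\end{equation}
Namely, $m=4\delta_1$ if $d=2$, while for $d\geq3$ Euler's Gamma integral gives $\mathrm dm=\frac{(\lambda-1)^{d-3}}{(d-3)!}\big(\frac2\lambda\big)^d\dd\lambda$. It follows that
\begin{equation}\label{eq:JM}
J_M=\int\frac{1-(1+\lambda M)e^{-\lambda M}}{\lambda}\dd m(\lambda)<\int\frac{\mathrm dm(\lambda)}\lambda=J_\infty.
\end{equation}
The kernel $G_1$ is a product, with Fourier transform $\prod_i(1+\xi_i^2)^{-1}$. Therefore \eqref{eq:parseval} gives
\begin{equation}\label{eq:symbol}
\int_{\R^d}DG_1=\frac12\sum_\xi w(\xi)\Big(1-\prod_{i=1}^d\big(1-a(\xi_i)\big)\Big),\qquad a(s):=\frac{s^2}{1+s^2}.
\end{equation}

\section{The one-dimensional problem}\label{sec:1d}

For $h>0$ define
\[
\eps=\eps(h):=\frac2{1+\cosh h}=\frac1{\cosh^2(h/2)},\qquad j(h):=\frac{\sinh h-h}{1+\cosh h},
\]
and
\[
\rho(t):=\frac{\sinh(h-t)}{1+\cosh h},\qquad
b(s):=1-\frac{\cos^2(hs/2)}{1+s^2}=\frac{s^2+\sin^2(hs/2)}{1+s^2}.
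\]
Notice that $\rho>0$ on $[0,h)$ and $0\le b\le1$. Moreover, $b(s)=0$ only for $s=0$, and $b(s)=1$ exactly when $s$ is an odd multiple of $\pi/h$.

\begin{lemma}\label{lem:1d}
For every $h>0$ and $i\in\{1,\dots,d\}$,
\begin{equation}\label{eq:1d}
j(h)P_i-\frac12\sum_\xi w(\xi)\big(a(\xi_i)-\eps b(\xi_i)\big)=\int_0^h\big(tP_i-D(te_i)\big)\rho(t)\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Integrating by parts twice, we find
\[
\int_0^ht\sinh(h-t)\dd t=\sinh h-h,\qquad
\int_0^h\cos(st)\sinh(h-t)\dd t=\frac{\cosh h-\cos(hs)}{1+s^2}.
\]
Hence $\int_0^ht\rho(t)\dd t=j(h)$ and
\[
\int_0^h(1-\cos(st))\rho(t)\dd t=\frac{s^2(\cosh h-1)-2\sin^2(hs/2)}{(1+s^2)(1+\cosh h)}=a(s)-\eps b(s).
\]
It remains to insert \eqref{eq:parseval}, with $\zeta=te_i$, into the right-hand side of \eqref{eq:1d}.
\end{proof}

\section{A rigidity estimate}\label{sec:rig}

Theorem~\ref{thm:main} will follow from the next proposition.

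\begin{proposition}\label{prop:main}
Let $h\geq6$. For every $L>0$ and every $[0,L)^d$-periodic set $E$ of locally finite perimeter,
\begin{equation}\label{eq:main}
\int_{\R^d}DG_1\le j(h)P+\frac{\eps(h)}2,
\end{equation}
with equality if and only if $E$ is a periodic union of stripes of width and distance $h$.
\end{proposition}

We have to compare the product in \eqref{eq:symbol} with the sum over $i$ of the multipliers in \eqref{eq:1d}. For $x\in[0,1]^d$ let
\[
\Phi(x):=\sum_{i=1}^dx_i-1+\prod_{i=1}^d(1-x_i).
\]

\begin{lemma}\label{lem:prod}
Let $x,y\in[0,1]^d$ and $\theta\in[0,1]$ satisfy $x_i\geq\theta y_i$ for all $i$. Then $\Phi(x)\geq\theta^2\Phi(y)\geq0$.
\end{lemma}

\begin{proof}
Let $X_k:=1-\prod_{i\le k}(1-x_i)$, with $X_0=0$, and define $Y_k$ from $y$ in the same way. Summing the identities $X_k-X_{k-1}=x_k-X_{k-1}x_k$, and likewise for $y$, we get
\[
\Phi(x)=\sum_{k=1}^dX_{k-1}x_k,\qquad\Phi(y)=\sum_{k=1}^dY_{k-1}y_k\geq0.
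\]
So it suffices to show that $X_k\geq\theta Y_k$. This follows by induction, since
\[
X_k=1-(1-X_{k-1})(1-x_k)\geq1-(1-\theta Y_{k-1})(1-\theta y_k)=\theta\,(Y_{k-1}+y_k-\theta Y_{k-1}y_k)\geq\theta Y_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:S}
Let $h\geq6$. For every $\xi\in\R^d$,
\[
S(\xi):=\eps+\sum_{i=1}^d\big(a(\xi_i)-\eps b(\xi_i)\big)-\Big(1-\prod_{i=1}^d\big(1-a(\xi_i)\big)\Big)\geq0.
\]
Equality holds if and only if $\xi$ belongs to $\Lambda_h:=\big\{\frac{(2n+1)\pi}h\,e_i:\ n\in\Z,\ 1\le i\le d\big\}$.
\end{lemma}

\begin{proof}
Set $x_i:=a(\xi_i)$, $y_i:=b(\xi_i)$ and $\theta:=(1+h^2/4)^{-1}$. From $\sin^2(hs/2)\le h^2s^2/4$ we get $x_i\geq\theta y_i$. The function $(\cosh r-1)/r^2$ is increasing for $r>0$, and $\cosh3>10$. Thus $\cosh r>1+r^2$ for $r\geq3$, and for $r=h/2$ this says that $\eps<\theta^2$. By Lemma~\ref{lem:prod},
\[
S(\xi)=\Phi(x)-\eps\Phi(y)+\eps\prod_{i=1}^d(1-y_i)\ \geq\ (\theta^2-\eps)\Phi(y)+\eps\prod_{i=1}^d(1-y_i)\ \geq\ 0.
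\]
If $S(\xi)=0$, then $\prod_i(1-y_i)=0$ and $\Phi(y)=0$. So one of the $y_i$ equals $1$ and their sum is $1$, which means that $\xi\in\Lambda_h$. Conversely, for $\xi\in\Lambda_h$ the quantities $\Phi(x)$, $\Phi(y)$ and $\prod_i(1-y_i)$ all vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Summing \eqref{eq:1d} over $i$, and using \eqref{eq:symbol} and $\sum_\xi w(\xi)=1$, we obtain
\[
j(h)P+\frac\eps2-\int_{\R^d}DG_1=\sum_{i=1}^d\int_0^h\big(tP_i-D(te_i)\big)\rho(t)\dd t+\frac12\sum_\xi w(\xi)S(\xi).
\]
By \eqref{eq:transl} and Lemma~\ref{lem:S}, every term on the right is nonnegative. This proves \eqref{eq:main}, and shows that equality holds if and only if
\begin{itemize}
\item[(a)] $D(te_i)=tP_i$ for all $t\in[0,h]$ and all $i$;
\item[(b)] $\hat u(\xi)=0$ for all $\xi\notin\Lambda_h$.
\end{itemize}

Let $E$ be a periodic union of stripes of width and distance $h$, with normal $e_i$. Then $P_i=1/h$ and $D(te_i)=t/h$ on $[0,h]$, while both sides of (a) vanish in the other directions. Moreover, $u$ depends only on $x_i$ and $u(\cdot+he_i)=-u$, which gives (b).

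Conversely, assume (a) and (b). By (b),
\[
u(x)=\sum_{i=1}^df_i(x_i),\qquad f_i(\cdot+h)=-f_i,
\]
where $f_i$, the average of $u$ over the variables other than $x_i$, is real, bounded and of mean zero. For $i\neq k$, multiply $u^2=1$ by $f_i(x_i)f_k(x_k)$ and average over $[0,L)^d$. The right-hand side gives $0$. On the left only the term $2f_if_k$ of $u^2$ contributes, so that $\|f_i\|_{L^2(0,L)}\|f_k\|_{L^2(0,L)}=0$. Therefore $u(x)=f_i(x_i)$ for a single index $i$.

Now $u(\cdot+he_i)=-u$ gives $D(he_i)=1$, and so $P_i=1/h$ by (a). The jump set of $f_i$ is $h$-periodic and has $P_i=1/h$ points per unit length. Hence it is of the form $c+h\Z$, and $E$ is a periodic union of stripes of width and distance $h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h\geq6$ and $\lambda\geq1$. Replacing $E$ by $\lambda E$ turns $D$ into $D(\cdot/\lambda)$ and $P$ into $P/\lambda$. So Proposition~\ref{prop:main}, applied to $\lambda E$ with width $\lambda h\geq6$, gives
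\begin{equation}\label{eq:lambda}
\int_{\R^d}DG_\lambda\le\frac{j(\lambda h)}\lambda\,P+\frac{\eps(\lambda h)}2.
\end{equation}
If $E$ is a periodic union of stripes of width and distance $h$, equality holds for every $\lambda\geq1$. Otherwise the inequality is strict for every $\lambda\geq1$. Integrating \eqref{eq:lambda} against $m$ and recalling \eqref{eq:mix}, we find
\begin{equation}\label{eq:final}
I(h)\,P-\int_{\R^d}DK\ \geq\ -\frac12\int\eps(\lambda h)\dd m(\lambda),\qquad\text{where }I(h):=\int\frac{j(\lambda h)}\lambda\dd m(\lambda),
\end{equation}
with equality exactly for those stripes.

It remains to find $h^*\geq6$ with $I(h^*)=J_M$. We have $0<j<1$ and $j(r)\to1$ as $r\to+\infty$. By dominated convergence, $I$ is continuous and $I(h)\to J_\infty>J_M$ as $h\to+\infty$. For $r\geq1$ we have $1+\cosh r\le e^r$, whence
\[
1-j(r)=\frac{1+r+e^{-r}}{1+\cosh r}\geq(1+r)e^{-r}.
\]
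Taking $r=6\lambda$ and using \eqref{eq:JM}, we get $I(6)\le J_6\le J_M$. The intermediate value theorem then provides $h^*$.

For $h=h^*$ the left-hand side of \eqref{eq:final} is $\Fcal_{J_M,L}(E)$. The right-hand side is a negative number $e^*$ which depends only on $d$ and $M$. This proves the lower bound and its equality case. The remaining assertions follow because stripes of width and distance $h^*$ are $[0,L)^d$-periodic whenever $L\in2h^*\N$.
\end{proof}

\begin{remark}
Unlike in the isotropic setting of \cite{Re}, some lower bound on $h$ is necessary in Proposition~\ref{prop:main}. Take $d=2$ and a checkerboard with squares of side $2h$, so that $P=1/h$. As $h\to0$, the left-hand side of \eqref{eq:main} is $\frac12+O(h^4)$ by \eqref{eq:symbol}, while the right-hand side is $\frac12-\frac{h^2}{24}+O(h^4)$.
\end{remark}

\begin{remark}[Dimension one]\label{rmk:d1}
The proof applies unchanged to the one-dimensional Yukawa kernel $e^{-|t|}=2G_1(t)$. Read literally for $d=1$, formula \eqref{eq:K} gives instead $K(t)=|t|e^{-|t|}$, which is not of the form \eqref{eq:mix}. For completeness, we check that Theorem~\ref{thm:main} holds for this kernel too.

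Applying \eqref{eq:symbol} and \eqref{eq:1d} to $\lambda E$ with width $\lambda h$, we get
\[
\int_\R D(t)e^{-\lambda|t|}\dd t=\eps(\lambda h)\Big[\int_0^hD(t)\sinh(\lambda(h-t))\dd t+\frac1\lambda-\sum_\xi w(\xi)\frac{\lambda\cos^2(h\xi/2)}{\lambda^2+\xi^2}\Big].
\]
The function $D$ is $P$-Lipschitz and $D(0)=0$. Apply $-\partial_\lambda$ at $\lambda=1$ and integrate by parts in $t$. With $\kappa:=h\tanh(h/2)$ and $R(s):=(\cosh s-1)\big(\kappa+1-s\coth(s/2)\big)$, the result is
\[
\int_\R DK=\eps\Big[\int_0^hD'(t)R(h-t)\dd t+\kappa+1-\sum_\xi w(\xi)\frac{\cos^2(h\xi/2)}{1+\xi^2}\Big(\kappa+\frac{1-\xi^2}{1+\xi^2}\Big)\Big].
\]
Let $h\geq6$. Then $\kappa>1$. Also $R>0$ on $(0,h]$, because $s\coth(s/2)$ is increasing and $h\coth(h/2)-\kappa=2h/\sinh h<1$. Hence
\[
\int_\R DK\le I(h)P+\eps\,(\kappa+1),\qquad\text{where now }I(h):=\eps\int_0^hR=4j(h)-2hj'(h),
\]
with equality exactly under conditions (a) and (b) of Section~\ref{sec:rig}. Since $I(6)<3.6<J_6=4-100e^{-6}$ and $I(h)\to4=J_\infty$ as $h\to+\infty$, we conclude as before.
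\end{remark}

\begin{thebibliography}{99}

\bibitem{CCM} E.~Carneiro, A.~Chirre and M.~B.~Milinovich, Bandlimited approximations and estimates for the Riemann zeta-function, \emph{Publ. Mat.} 63 (2019), 601--661.

\bibitem{CE} H.~Cohn and N.~Elkies, New upper bounds on sphere packings I, \emph{Ann. of Math.} 157 (2003), 689--714.

\bibitem{DR19} S.~Daneri and E.~Runa, Exact periodic stripes for minimizers of a local/nonlocal interaction functional in general dimension, \emph{Arch. Ration. Mech. Anal.} 231 (2019), 519--589.

\bibitem{DR20} S.~Daneri and E.~Runa, Pattern formation for a local/nonlocal interaction functional arising in colloidal systems, \emph{SIAM J. Math. Anal.} 52 (2020), 2531--2560. Numbering refers to arXiv:1810.11884.

\bibitem{GLL} A.~Giuliani, J.~L.~Lebowitz and E.~H.~Lieb, Periodic minimizers in 1D local mean field theory, \emph{Comm. Math. Phys.} 286 (2009), 163--177.

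\bibitem{GS} A.~Giuliani and R.~Seiringer, Periodic striped ground states in Ising models with competing interactions, \emph{Comm. Math. Phys.} 347 (2016), 983--1007.

\bibitem{GR} M.~Goldman and E.~Runa, On the optimality of stripes in a variational model with non-local interactions, \emph{Calc. Var. Partial Differential Equations} 58 (2019), Paper No.~103.

\bibitem{Mu} S.~M\"uller, Singular perturbations as a selection criterion for periodic minimizing sequences, \emph{Calc. Var. Partial Differential Equations} 1 (1993), 169--204.

\bibitem{Re} D.~Reggiani, Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies, preprint, arXiv:2610.08485 (2026).

\bibitem{VO} E.~J.~W.~Verwey and J.~Th.~G.~Overbeek, \emph{Theory of the Stability of Lyophobic Colloids}, Elsevier, Amsterdam, 1948.

\end{thebibliography}

\end{document}
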